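\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hatExt}{\widehat{Ext}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hm}{hm}
\DeclareMathOperator{\im}{im}

\newcommand{\wEG}{\widetilde{EG}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\conv}{\circledast}
\newcommand{\longto}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A product on the Greenlees filtration]
{A Product on the Greenlees Filtration \\
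and the Multiplicative Tate Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a compact Lie group~$G$ and a commutative ring spectrum~$R$ with
$\pi_*(R \wedge G_+)$ finitely generated and projective over $\pi_*(R)$,
Hedenlund and Rognes constructed a multiplicative $G$-Tate spectral
sequence whose $E^2$-page is Hopf algebra Tate cohomology. We give a short
proof of their theorem, including its convergence statements, by showing
that the Greenlees filtration of $\wEG$ itself carries a product. In
filtration zero the product is Spanier--Whitehead evaluation, and a
comparison lemma for resolutions extends it to all other filtrations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Most computations with the Tate spectral sequence depend on the Leibniz
rule. For actions of compact Lie groups, the existence of a multiplicative
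Tate spectral sequence with an algebraic $E^2$-page is the main theorem of
the memoir~\cite{HR24} of Hedenlund and Rognes. This paper gives a short
proof of that theorem, using none of the results of the memoir.

\subsection*{Background and aim}

Let $G$ be a compact Lie group, and let $\wEG$ be the mapping cone of
$EG_+ \to S^0$. The Tate construction on a $G$-spectrum~$X$ is
\[
X^{tG} = \bigl(\wEG \wedge F(EG_+, X)\bigr)^G \,.
\]
A pairing $X \wedge Y \to Z$ induces a pairing
$X^{tG} \wedge Y^{tG} \to Z^{tG}$, by means of the diagonal of~$EG$ and a
map $\wEG \wedge \wEG \to \wEG$ under~$S^0$.

Greenlees~\cite{Gre87} filtered $\wEG$ by splicing a filtration by finite
$G$-complexes with its Spanier--Whitehead dual. The resulting spectral
sequence, studied by Greenlees and May~\cite{GM95}, is easily seen to be
conditionally convergent. The difficulty lies in the products.
Hesselholt and Madsen~\cite[\S4.3]{HM03} introduced a second filtration for
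finite groups, on which products are easier to define, and Blumberg and
Mandell~\cite{BM17} developed it for the circle group. Hedenlund and Rognes
use both filtrations. They make the second one multiplicative, by a diagonal
approximation for~$EG$ and an obstruction argument for~$\wEG$, and they
obtain convergence by comparing it with the first. Their product does not
restrict to the Greenlees filtration~\cite[\S6.5]{HR24}, and it is remarked
in~\cite{LNR26} that this filtration does not appear to carry a suitable
product.

For the circle group such a product is known. Bhatt and
Lurie~\cite[6.1.8]{BL22} observed that the filtration is lax monoidal, and
Annala and Pstr\k{a}gowski~\cite{AP26}, following an argument of Lurie,
construct an $\mathbb{E}_2$-structure from the filtered space
$\{\bC P^n\}_n$. One can also obtain a multiplicative spectral sequence from
the Whitehead tower of~$X$; see \cite{GM95}, \cite{Hed20} and, for the
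related theory of d\'ecalage, \cite{Ant24}. Its initial page consists of
the groups $\pi_*((H\pi_t X)^{tG})$, rather than the Hopf algebra cohomology
sought here.

Our aim is to put a product directly on the Greenlees filtration, for
every~$G$, so that a single filtration accounts for the products, the
$E^2$-page and the convergence.

\subsection*{Main results}

Let $R$ be a commutative orthogonal ring spectrum, and write
$R_* = \pi_*(R)$ and $R[G]_* = \pi_*(R \wedge G_+)$. The following is the
theorem of Hedenlund and Rognes, except that the first and third parts need
no hypothesis on $R[G]_*$.

\begin{theorem} \label{thm:main}
For each $R$-module $X$ in orthogonal $G$-spectra there is a natural
spectral sequence of $R_*$-modules $(\hat E^r_{s,t}(X), d^r)_{r \ge 1}$,
with $d^r$ of bidegree $(-r, r-1)$ and with exhaustively filtered abutment
$\pi_{s+t}(X^{tG})$. It has the following properties.
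\begin{description}
\item[Multiplicativity] A pairing $X \wedge_R Y \to Z$ induces pairings
\[
\hat E^r(X) \otimes_{R_*} \hat E^r(Y) \longto \hat E^r(Z)
\]
that satisfy the Leibniz rule, each inducing the next. The pairing
$\pi_*(X^{tG}) \otimes_{R_*} \pi_*(Y^{tG}) \to \pi_*(Z^{tG})$ preserves
filtrations and is compatible with the pairing of $E^\infty$-pages.
\item[$E^2$-page] If $R[G]_*$ is finitely generated and projective over
$R_*$, then
\[
\hat E^2_{s,*}(X) \cong \hatExt^{-s}_{R[G]_*}(R_*, \pi_*(X))
\]
naturally in~$X$, and the pairing of $E^2$-pages is the cup product. If $X$
is an $R$-algebra, then $(\hat E^r(X), d^r)_{r \ge 2}$ is an algebra spectral
sequence, which is graded commutative if $\pi_*(X)$ is.
\item[Convergence] The spectral sequence is conditionally convergent. It is
strongly convergent if and only if Boardman's groups $RE^\infty$ and~$W$
vanish. In particular, it is strongly convergent if $RE^\infty = 0$ and $X$
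is bounded below.
\end{description}
\end{theorem}

The new ingredient is the next statement. Here $L_\star$ is the Greenlees
filtration, with $L_0 = \bS$, with $L_{-n}$ dual to~$L_n$, and with
colimit~$\wEG$. The symbol $\conv$ denotes Day convolution.

\begin{theorem} \label{thm:product}
For every compact Lie group~$G$ there is a map
$\mu \colon L \conv L \to L$ of sequences of $G$-spectra whose component
$L_0 \wedge L_0 \to L_0$ is the unit equivalence
$\bS \wedge \bS \simeq \bS$.
\end{theorem}

The proof has three steps. First, $L$ behaves like a complete resolution:
its structure maps are non-equivariantly null, and its subquotients are
induced from the trivial group. Both properties pass to $L \conv L$.
Second, a map between two such sequences can be prescribed freely in
filtration zero. Third, the evaluation maps $L_n \wedge L_{-n} \to \bS$
assemble to a map $(L \conv L)_0 \to L_0$.

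The algebraic model for this argument is the classical construction of a
diagonal on a complete resolution; see \cite[XII.4]{CE56} and
\cite[VI.5]{Bro82}. Half of the second step is the usual comparison of Adams
resolutions. We know of no earlier proof of Theorem~\ref{thm:product} for
general~$G$. The remaining arguments adapt known ones, and are credited
where they occur. From the literature we take only standard facts about
$G$-spectra and Day convolution, and Boardman's convergence theorem. These
are stated below.

\subsection*{Organisation}

\begin{description}
\item[Section~\ref{sec:algebra}] We describe Tate cohomology and its cup
product in terms of a single chain complex.
\item[Section~\ref{sec:spectra}] We compute the equivariant homotopy groups
of induced $G$-spectra.
\item[Section~\ref{sec:sequences}] We recall convolution of sequences and
prove the Leibniz rule.
\item[Section~\ref{sec:tate}] We prove Theorem~\ref{thm:product} and deduce
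Theorem~\ref{thm:main}.
\end{description}

\section{Tate Cohomology for Hopf Algebras} \label{sec:algebra}

The point of this section is that any chain-level product which respects the
unit induces the cup product. This will spare us from computing the effect
of~$\mu$ on the $E^1$-page.

\subsection{Modules over Hopf algebras}

Let $k$ be a graded commutative ring, and let $\Gamma$ be a cocommutative
Hopf algebra that is finitely generated and projective over~$k$. We assume
that $\Gamma^\vee = \Hom(\Gamma, k)$ is finitely generated and projective
over~$\Gamma$; for $\Gamma = R[G]_*$ this is checked in
\eqref{eq:selfdual}. Modules are graded right modules. Tensor products and
Hom are taken over~$k$, with the diagonal and conjugate actions. We write
$M^\Gamma = \Hom_\Gamma(k, M)$, so that
$\Hom(M,N)^\Gamma = \Hom_\Gamma(M,N)$. In a chain complex, signs are governed
by the total degree $\|x\|$, the sum of the homological and internal degrees.

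\begin{lemma} \label{lem:untwist}
Let $Q$ be a projective $\Gamma$-module. If a $\Gamma$-module $N$ is
projective over~$k$, then $N \otimes Q$ is projective over~$\Gamma$, and it
is finitely generated if $N$ and~$Q$ are. If a complex $B$ of
$\Gamma$-modules is contractible over~$k$, then $B \otimes Q$ is contractible
over~$\Gamma$.
\end{lemma}

\begin{proof}
Passing to sums, suspensions and retracts, we may take $Q = \Gamma$. The map
$n \otimes \gamma \mapsto \sum n\gamma' \otimes \gamma''$ is a natural
isomorphism from $N \otimes \Gamma$, with $\Gamma$ acting on the second
factor only, to $N \otimes \Gamma$ with the diagonal action. Its inverse is
given by the antipode. For the first action the claims are clear.
\end{proof}

\subsection{Complete resolutions}

A \emph{complete resolution} of~$k$ is an acyclic complex $\hat P$ of
projective $\Gamma$-modules that agrees in high degrees with a projective
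resolution of~$k$, and for which $\Hom_\Gamma(\hat P, Q)$ is acyclic for all
projective~$Q$. The complete Ext groups are
$\hatExt^n_\Gamma(k, M) = H^n \Hom_\Gamma(\hat P, M)$; see~\cite{CK97}.
Topology will hand us the dual object.

\begin{definition} \label{def:cores}
A \emph{complete coresolution} is a $\bZ$-graded chain complex $C$ of
finitely generated projective $\Gamma$-modules that is contractible over~$k$,
together with a $\Gamma$-invariant element $u \in C_0$ that freely generates
the $k$-module of $0$-cycles. We then set
\[
\hat H^n(M) = H_{-n}\bigl((C \otimes M)^\Gamma\bigr) \,.
\]
\end{definition}

Fix such a pair $(C,u)$ for the rest of this section.

\begin{proposition} \label{prop:ext}
The complex $\hat P = \Hom(C,k)$ is a complete resolution of~$k$, and
$\hat H^n(M) \cong \hatExt^n_\Gamma(k, M)$ naturally in~$M$.
\end{proposition}

\begin{proof}
The terms of $\hat P$ are projective because $\Gamma^\vee$ is. The complex
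$\hat P$ is contractible over~$k$, and the cokernel of
$\hat P_1 \to \hat P_0$ is the dual of the $0$-cycles of~$C$, which is~$k$.
Finally $\Hom_\Gamma(\hat P, M) \cong (C \otimes M)^\Gamma$, and for
projective~$M$ this is acyclic by Lemma~\ref{lem:untwist}.
\end{proof}

\subsection{Multiplicative structure of Tate cohomology}

For $m \ge 1$, call a $\Gamma$-linear chain map
$\phi \colon C^{\otimes m} \to C$ \emph{normalised} if
$\phi(u^{\otimes m}) = u$. Any $\Gamma$-linear chain map
$\phi \colon C^{\otimes m} \to C$ induces natural homomorphisms
\[
\phi_* \colon \hat H^{n_1}(M_1) \otimes \dots \otimes \hat H^{n_m}(M_m)
\longto \hat H^{n_1 + \dots + n_m}(M_1 \otimes \dots \otimes M_m) \,.
\]
The next proof is the dimension shifting argument of \cite[XII.4]{CE56}.

\begin{lemma} \label{lem:unique}
All normalised maps $C^{\otimes m} \to C$ induce the same homomorphisms.
\end{lemma}

\begin{proof}
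Let $\psi$ be the difference of two normalised maps. The $0$-cycles of
$(C \otimes M)^\Gamma$ are the elements $u \otimes x$ with $x \in M^\Gamma$.
Hence $\psi_* = 0$ when all the $n_i$ are zero.

Tensor $M_i$ with the $k$-split sequence
$0 \to \ker(\epsilon) \to \Gamma \to k \to 0$, or with its dual. This exhibits
$M_i$ as the quotient term, respectively the sub-term, of a $k$-split short
exact sequence. By Lemma~\ref{lem:untwist}, $\hat H^*$ vanishes on the middle
term, and it still does after we tensor the sequence with the other~$M_j$.
The connecting homomorphisms~$\delta$ of these sequences are therefore
isomorphisms. They commute with $\psi_*$ up to sign, since $\psi_*$ comes from
a natural chain map. The first sequence now shows that if $\psi_*$ vanishes
in degrees $(\dots, n_i, \dots)$ for all modules, then it vanishes in degrees
$(\dots, n_i - 1, \dots)$. The dual sequence gives the same conclusion for
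$(\dots, n_i + 1, \dots)$. Induction finishes the proof.
\end{proof}

In particular, the product induced by a normalised map
$\phi \colon C \otimes C \to C$ is unital, graded commutative and associative.
To see this, apply the lemma with $m = 1$, $2$ and~$3$.

We now match this product with the one used in \cite[\S\S2.3, 2.5]{HR24}.
Let $\epsilon \colon P \to k$ be a projective resolution, with mapping cone
$\widetilde P$. Following Greenlees~\cite{Gre95}, the Tate cohomology of~$M$
is defined there as the homology of $\hm(M)^\Gamma$, where
\[
\hm(M) = \widetilde P \otimes \Hom(P, M) \,.
\]
The cup product is induced by a chain map
$\Phi \colon \widetilde P \otimes \widetilde P \to \widetilde P$ extending
the fold map and a chain map $\Psi \colon P \to P \otimes P$ covering the
identity of~$k$. As usual, the choices of $P$, $\Phi$ and~$\Psi$ are
immaterial.

\begin{proposition} \label{prop:cup}
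There is a natural isomorphism
$\hat H^n(M) \cong H_{-n}(\hm(M)^\Gamma)$, under which every normalised map
$C \otimes C \to C$ induces the cup product.
\end{proposition}

\begin{proof}
Cut $C$ into the two complexes
\[
J = (\dots \to C_2 \to C_1 \to k) \qquad\text{and}\qquad
I = (C_0 \to C_{-1} \to \dots) \,,
\]
with $k$ in degree~$0$ of~$J$ and $k \cong ku \subset I$. Take
$P = \Hom(I,k)$, so that $\hm(M) = \hm(k) \otimes M$ and
$\hm(k) = \widetilde P \otimes I$. Since $J$ is also the mapping cone of a
projective resolution of~$k$, there are inverse chain homotopy equivalences
between $\widetilde P$ and~$J$ that are the identity on~$k$.

The subcomplex $J \otimes k + k \otimes I$ of $J \otimes I$ is a copy of~$C$.
Adjoining the subcomplexes $J_{\le n} \otimes I$ for $n = 1, 2, \dots$
exhausts $J \otimes I$, with successive quotients $C_n \otimes (I/k)$. By
Lemma~\ref{lem:untwist} these are contractible complexes of projective
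$\Gamma$-modules, so they split off. Hence $J \otimes I$ is the direct sum
of~$C$ and a contractible complex.

We obtain inverse $\Gamma$-linear chain homotopy equivalences
$f \colon C \to \hm(k)$ and $g \colon \hm(k) \to C$ that exchange $u$ and
$v = 1 \otimes \epsilon$. They give the stated isomorphism. The cup product is
induced by the chain map $\theta \colon \hm(k) \otimes \hm(k) \to \hm(k)$
formed from $\Phi$ and the dual of~$\Psi$, and $\theta(v \otimes v) = v$.
Thus it corresponds to the product induced by the normalised map
$g \theta (f \otimes f)$, and Lemma~\ref{lem:unique} applies.
\end{proof}

\section{Homotopy Groups of $G$-Spectra} \label{sec:spectra}

We collect the facts we need about $G$-spectra that are induced from the
trivial group.

\subsection{Induced $G$-spectra}

Orthogonal $G$-spectra~\cite{MM02} present a stable, presentably symmetric
monoidal $\infty$-category \cite[\S5]{MNN17}, and we work in it. Thus all
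smash products, function spectra, fixed points, limits and colimits are
derived. We give $R$ the trivial action, and may take it to be cofibrant.
Modules over~$R$ in orthogonal $G$-spectra, and their pairings, then give
$R$-modules and pairings in this $\infty$-category.

The underlying spectrum functor is symmetric monoidal, the fixed point functor
is lax symmetric monoidal, and both preserve limits and colimits. The
restriction map $Y^G \to Y$ is a monoidal natural transformation. Write
$DW = F(W, \bS)$ and $d = \dim G$. We use two results from
\cite[II.4, II.6 and III.2]{LMS86}.
\begin{itemize}
\item[(G1)] For $G$-spectra $W$ and~$Y$, restriction to $e \in G$ gives natural
isomorphisms
\[
[G_+ \wedge W, Y]^G \cong [W, Y] \qquad\text{and}\qquad
[Y, F(G_+, W)]^G \cong [Y, W] \,,
\]
where $[-,-]$ denotes homotopy classes of maps of underlying spectra.
\item[(G2)] The $G$-spectrum $G_+$ is dualisable, and
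$D(G_+) \simeq \Sigma^{-d} G_+$. Hence
$G_+ \wedge W \simeq F(G_+, \Sigma^d W)$, naturally in~$W$.
\end{itemize}

We call a $G$-spectrum \emph{induced} if it is equivalent to $G_+ \wedge W$
for some $G$-spectrum~$W$. Induced $G$-spectra are closed under wedges,
(de)suspensions and smash products with arbitrary $G$-spectra. A $G$-map is
\emph{non-equivariantly null} if its underlying map is null-homotopic. The
following is immediate from (G1) and~(G2).

\begin{lemma} \label{lem:null}
If $Y \to Y'$ is non-equivariantly null and $Q$ is induced, then all
composites $Q \to Y \to Y'$ and $Y \to Y' \to Q$ are null as $G$-maps.
\qed
\end{lemma}

\subsection{The restriction homomorphism} \label{subsec:restriction}

In this subsection $k = R_*$, and $\Gamma = R[G]_*$ is assumed to be finitely
generated and projective over~$k$.

If $R_*(W) = \pi_*(R \wedge W)$ is finitely generated and projective over~$k$,
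then $R \wedge W$ is a retract of a finite wedge of suspensions of~$R$. For
every $R$-module~$Y$ the natural maps
\begin{equation} \label{eq:kunneth}
R_*(W) \otimes \pi_*(Y) \longto \pi_*(W \wedge Y)
\quad\text{and}\quad
\pi_* F(W, Y) \longto \Hom(R_*(W), \pi_*(Y))
\end{equation}
are then isomorphisms. In particular, the multiplication, diagonal and
inverse of~$G$ make $\Gamma$ a cocommutative Hopf algebra. It acts on the
underlying homotopy groups of each $R$-module in $G$-spectra, and the
maps~\eqref{eq:kunneth} are $\Gamma$-linear when $W$ and~$Y$ carry
$G$-actions. By~(G2) there are $\Gamma$-linear isomorphisms
\begin{equation} \label{eq:selfdual}
\Gamma^\vee \cong R_*(D(G_+)) \cong \Sigma^{-d} \Gamma \,,
\end{equation}
so Section~\ref{sec:algebra} applies to~$\Gamma$.

A class in $\pi^G_n(Y)$ is an equivariant $R$-module map $\Sigma^n R \to Y$,
so its restriction to $\pi_n(Y)$ is $\Gamma$-invariant. The next lemma and its
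proof follow \cite[\S3.3]{HR24}.

\begin{lemma} \label{lem:restriction}
If $Q$ is induced and $Y$ is an $R$-module in $G$-spectra, then restriction
is an isomorphism
$\pi^G_*(Q \wedge Y) \cong \pi_*(Q \wedge Y)^\Gamma$.
\end{lemma}

\begin{proof}
By (G2), $Q \wedge Y \simeq F(G_+, Y')$ for an $R$-module $Y'$ in $G$-spectra.
Consider
\[
\pi^G_* F(G_+, Y') \longto \bigl(\pi_* F(G_+, Y')\bigr)^\Gamma
\cong \Hom_\Gamma(\Gamma, \pi_*(Y')) \cong \pi_*(Y') \,,
\]
where the first map is restriction, the second is~\eqref{eq:kunneth}, and
the third is evaluation at~$1$. The composite is the isomorphism of~(G1).
\end{proof}

\section{Sequences of Spectra and Spectral Sequences} \label{sec:sequences}

This section is independent of the previous two. It supplies a lemma about
null maps, and the passage from pairings of sequences to pairings of spectral
sequences.

\subsection{The convolution product}

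A \emph{sequence} $A = A_\star$ of spectra, $R$-modules or $G$-spectra is a
functor from the ordered set~$\bZ$ to the corresponding $\infty$-category. We
write $\iota \colon A_{n-1} \to A_n$ for the structure maps,
$\gr_n A$ for their cofibres, and $A_\infty$ for the colimit. We use three
standard facts.
\begin{itemize}
\item[(S1)] The ordered set $\bZ$ is freely generated, as an
$\infty$-category, by the arrows $n-1 \to n$. Hence a sequence is determined
by its terms and structure maps. Likewise, a map $A \to B$ amounts to maps
$f_n \colon A_n \to B_n$ and homotopies
$f_n \iota \simeq \iota f_{n-1}$, with no further coherence data.
\item[(S2)] The Day convolution
\[
(A \conv B)_n = \colim_{i+j \le n} A_i \wedge B_j
\]
is a symmetric monoidal product that preserves colimits in each variable. The
functors $A \mapsto A_\infty$ and $A \mapsto \gr_* A$ are symmetric monoidal;
in particular
$\gr_n(A \conv B) \simeq \bigvee_{i+j=n} \gr_i A \wedge \gr_j B$. See
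\cite[\S2]{GP18} or \cite[\S3]{Lur15}.
\item[(S3)] The zigzag of pairs $(i,j)$ with $n-1 \le i+j \le n$ is cofinal
among the pairs with $i+j \le n$. Hence there is a cofibre sequence
\[
\bigvee_{i+j=n-1} A_i \wedge B_j
\xrightarrow{\ \iota \wedge 1 - 1 \wedge \iota\ }
\bigvee_{i+j=n} A_i \wedge B_j \longto (A \conv B)_n \,.
\]
\end{itemize}
A \emph{pairing} of sequences is a map $A \conv B \to C$. For sequences of
$R$-modules, the convolution is formed over~$R$.

\begin{lemma} \label{lem:convnull}
Let $A$ and $B$ be sequences of spectra. If every structure map of~$A$ is
null, then so is every structure map of $A \conv B$.
\end{lemma}

\begin{proof}
The structure maps of any sequence $A$ form a map
$\sigma_A \colon A_\star \to A_{\star+1}$ of sequences. It is the convolution
of~$A$ with the corresponding map for the unit sequence, so
$\sigma_{A \conv B} \simeq \sigma_A \conv B$. It therefore suffices to show
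that $\sigma_A$ is null. By~(S1), $A$ is a wedge of sequences that each have
only one non-zero term, and we may assume that $A$ is one of these. Then the
spaces of maps $A_n \to A_{n+1}$ and $A_n \to A_{n+2}$ are contractible for
all~$n$. By~(S1) again, so is the space of maps $A_\star \to A_{\star+1}$.
\end{proof}

\subsection{Pairings of spectral sequences}

A sequence $Y$ of spectra has a spectral sequence with
$E^1_{s,t} = \pi_{s+t}(\gr_s Y)$ and $E^r = Z^r/B^r$. A class
$x \in E^1_s$ lies in $Z^r$ if it lifts to $\pi_*(Y_s/Y_{s-r})$, and then
$d^r x$ is represented by the image of a lift under
\[
\pi_*(Y_s/Y_{s-r}) \overset{\partial}\longto \pi_{*-1}(Y_{s-r})
\longto \pi_{*-1}(\gr_{s-r} Y) \,.
\]
The abutment $\pi_*(Y_\infty)$ is exhaustively filtered by
$F_s = \im(\pi_*(Y_s) \to \pi_*(Y_\infty))$. Lifting to $\pi_*(Y_s)$ and
projecting to $\pi_*(\gr_s Y)$ defines a monomorphism
$\beta \colon F_s/F_{s-1} \to E^\infty_s = \bigcap_r Z^r_s / \bigcup_r B^r_s$.

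The following result is well known; see \cite{Dug03} or
\cite[Ch.~4]{HR24}. We prove it by universal examples, a method due to
Bousfield and Kan~\cite{BK73} and used for filtered spectra in~\cite{Til17}.

\begin{proposition} \label{prop:leibniz}
A pairing $Y \conv Y' \to Y''$ induces pairings
$E^r(Y) \otimes E^r(Y') \to E^r(Y'')$, each inducing the next, such that
\[
d^r(xx') = d^r(x)\,x' + (-1)^{\|x\|} x\, d^r(x') \,.
\]
The pairing of abutments maps $F_s \otimes F_{s'}$ to $F_{s+s'}$, and is
compatible under~$\beta$ with the pairing of $E^\infty$-pages. For a pairing
of sequences of $R$-modules, all of these pairings are $R_*$-bilinear.
\end{proposition}

\begin{proof}
The pairing of $E^1$-pages comes from~(S2). Assume inductively that it
induces a pairing of $E^r$-pages, for every pairing of sequences. It suffices
to prove the Leibniz rule for~$d^r$, since the pairing then passes to
$E^{r+1}$.

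Let $x \in Z^r_s(Y)$ have total degree~$p$. Let $U$ be the sequence with
$U_n = S^{p-1}$ for $s-r \le n < s$, joined by identity maps, and $U_n = 0$
otherwise. We view it as a disc~$D^p$ whose boundary cell $\partial e$ enters
in filtration $s-r$ and whose top cell~$e$ enters in filtration~$s$, so that
$d^r e = \partial e$. Homotopy classes of maps $U \to Y$ correspond to
elements of $\pi_p(Y_s/Y_{s-r})$. Hence some map $U \to Y$ takes $e$ to~$x$.
Choose $U' \to Y'$ in the same way for $x' \in Z^r_{s'}(Y')$, of total
degree~$p'$.

By naturality it is enough to compute $d^r(e e')$ in $U \conv U'$. The cell
$ee'$ lies in filtration $s+s'$. The next cells below it are
$(\partial e)e'$ and $e(\partial e')$, both in filtration $s+s'-r$. Thus
$d^r(ee')$ is represented by a class in
$\pi_{p+p'-1}(S^{p+p'-1} \vee S^{p+p'-1})$, and can be read off in integral
homology. There it is the boundary
$(\partial e)e' + (-1)^p e(\partial e')$ in the tensor product of the cellular
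chain complexes of $U$ and~$U'$. This proves the Leibniz rule.

We have shown that $Z^r \cdot Z^r \subset Z^r$ and
$B^r \cdot Z^r + Z^r \cdot B^r \subset B^r$ for all~$r$, so there is a pairing
of $E^\infty$-pages. Classes $a \in \pi_*(Y_s)$ and $a' \in \pi_*(Y'_{s'})$
have a product in $\pi_*(Y''_{s+s'})$. By~(S2), its images in
$\pi_*(\gr_{s+s'} Y'')$ and in $\pi_*(Y''_\infty)$ are the products of the
images of $a$ and~$a'$. This is the asserted compatibility. Bilinearity holds
on the $E^1$-page and on the abutment, and passes to subquotients.
\end{proof}

\section{The $G$-Tate Spectral Sequence} \label{sec:tate}

We first construct the Greenlees filtration and its product, without
reference to~$R$. We then define the spectral sequence and prove the three
parts of Theorem~\ref{thm:main} in order.

\subsection{The Greenlees filtration}

Let $T$ be the mapping cone of the collapse map $G_+ \to S^0$. We have dual
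cofibre sequences of dualisable $G$-spectra
\begin{equation} \label{eq:T}
G_+ \longto \bS \overset{a}\longto T \qquad\text{and}\qquad
DT \overset{Da}\longto \bS \longto D(G_+) \,.
\end{equation}
The element $e \in G$ gives a non-equivariant section of the collapse map.
Hence $a$ and $Da$ are non-equivariantly null, and the underlying spectrum
of~$T$ is a retract of $\Sigma G_+$.

\begin{definition} \label{def:L}
For $n \ge 0$ let $L_n = T^{\wedge n}$ and $L_{-n} = DL_n$. Let
$L_n \to L_{n+1}$ be $1 \wedge a$, and let $L_{-n-1} \to L_{-n}$ be its dual.
The resulting sequence
\[
\dots \longto D(T^{\wedge 2}) \longto DT \longto \bS \longto T
\longto T^{\wedge 2} \longto \dots
\]
is the \emph{Greenlees filtration}~$L$.
\end{definition}

The space $T^{\wedge n}$ is the mapping cone of the collapse map of the
$n$-fold join $G * \dots * G$. The union of these joins is Milnor's model
for~$EG$, so $L_\infty \simeq \wEG$ under $L_0 = \bS$. By \eqref{eq:T} and (G2),
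\begin{equation} \label{eq:grL}
\gr_n L \simeq
\begin{cases}
\Sigma G_+ \wedge L_{n-1} & \text{for $n \ge 1$,} \\
\Sigma^{-d} G_+ \wedge L_n & \text{for $n \le 0$.}
\end{cases}
\end{equation}

\begin{definition}
A sequence of $G$-spectra $A$ is \emph{admissible} if each of its structure
maps is non-equivariantly null and each $\gr_n A$ is induced.
\end{definition}

We have just seen that $L$ is admissible.

\subsection{The product}

\begin{lemma} \label{lem:admissible}
If $A$ is admissible and $B$ is any sequence of $G$-spectra, then
$A \conv B$ is admissible.
\end{lemma}

\begin{proof}
Passage to underlying spectra commutes with convolution, so the structure
maps are non-equivariantly null by Lemma~\ref{lem:convnull}. By~(S2),
$\gr_n(A \conv B)$ is a wedge of induced $G$-spectra.
\end{proof}

\begin{lemma} \label{lem:comparison}
If $A$ and $B$ are admissible, then every map $f_0 \colon A_0 \to B_0$ extends
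to a map of sequences $f \colon A \to B$.
\end{lemma}

\begin{proof}
Suppose that $f_n$ is given. By Lemma~\ref{lem:null}, both composites
\begin{gather*}
A_{n-1} \overset{\iota}\longto A_n \overset{f_n}\longto B_n
\longto \gr_n B \,, \\
\Sigma^{-1} \gr_{n+1} A \longto A_n \overset{f_n}\longto B_n
\overset{\iota}\longto B_{n+1}
\end{gather*}
are null. Hence $f_n \iota$ lifts to a map
$f_{n-1} \colon A_{n-1} \to B_{n-1}$, and $\iota f_n$ extends to a map
$f_{n+1} \colon A_{n+1} \to B_{n+1}$. Starting at $n = 0$, use the first
construction to descend and the second to ascend. By~(S1) the resulting
homotopy commutative ladder is a map of sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For each $i \in \bZ$ the $G$-spectra $L_i$ and $L_{-i}$ are dual, so there is
an evaluation map $\varepsilon_i \colon L_i \wedge L_{-i} \to \bS$. The
structure maps $L_i \to L_{i+1}$ and $L_{-i-1} \to L_{-i}$ are dual to each
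other, which means precisely that
\[
\varepsilon_{i+1} \circ (\iota \wedge 1) \simeq
\varepsilon_i \circ (1 \wedge \iota) \colon
L_i \wedge L_{-i-1} \longto \bS \,.
\]
By~(S3), the maps $\varepsilon_i$ extend to a map
$\mu_0 \colon (L \conv L)_0 \to \bS = L_0$. Its restriction $\varepsilon_0$ to
$L_0 \wedge L_0$ is the unit equivalence. The sequence $L \conv L$ is
admissible by Lemma~\ref{lem:admissible}, so $\mu_0$ extends to
$\mu \colon L \conv L \to L$ by Lemma~\ref{lem:comparison}.
\end{proof}

We fix such a map~$\mu$ from now on.

\subsection{The spectral sequence and its pairings}

Write $c(X) = F(EG_+, X)$. The natural map $X \to c(X)$ is an equivalence of
underlying spectra.

\begin{definition}
For an $R$-module $X$ in $G$-spectra, the \emph{$G$-Tate spectral sequence}
$\hat E^r(X)$ is the spectral sequence of the sequence of $R$-modules
\[
X^{tG}_s = \bigl(L_s \wedge c(X)\bigr)^G \,.
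\]
\end{definition}

This sequence is natural in~$X$, and its colimit is $X^{tG}$. A pairing
$X \wedge_R Y \to Z$ and the diagonal of~$EG$ give a pairing
$c(X) \wedge_R c(Y) \to c(Z)$. Together with~$\mu$, this gives
\begin{equation} \label{eq:pairing}
(L \wedge c(X)) \conv (L \wedge c(Y))
\simeq (L \conv L) \wedge \bigl(c(X) \wedge_R c(Y)\bigr)
\longto L \wedge c(Z) \,.
\end{equation}
Taking fixed points, we get a pairing
$X^{tG}_\star \conv Y^{tG}_\star \to Z^{tG}_\star$.

\begin{theorem} \label{thm:mult}
This pairing induces a pairing of $G$-Tate spectral sequences, compatible with
the usual pairing
$\pi_*(X^{tG}) \otimes_{R_*} \pi_*(Y^{tG}) \to \pi_*(Z^{tG})$ of filtered
abutments.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:leibniz}, we only have to identify the
pairing of colimits. It is formed from the diagonal of~$EG$ and the map
$\mu_\infty \colon \wEG \wedge \wEG \to \wEG$, which is a map under~$\bS$. Such
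a map is unique up to homotopy, because $(\wEG \wedge \wEG)/S^0$ is built from
free $G$-cells and $\wEG$ is non-equivariantly contractible. So $\mu_\infty$
is the map that defines the usual pairing.
\end{proof}

\subsection{Algebraic description of $\hat E^1$ and $\hat E^2$}

In this subsection we assume that $\Gamma = R[G]_*$ is finitely generated and
projective over $k = R_*$. Let $C$ be the $E^1$-page of the underlying
sequence of $R \wedge L$. Thus $C_s = R_*(\gr_s L)$, graded by total degree,
and $C$ is a chain complex of $\Gamma$-modules. Let $u \in C_0$ be the image of
$1 \in R_*(L_0)$.

\begin{lemma} \label{lem:C}
The pair $(C, u)$ is a complete coresolution, and $\mu$ induces a normalised
map $\phi \colon C \otimes C \to C$.
\end{lemma}

\begin{proof}
As a retract of $\Sigma \Gamma$, the $k$-module $R_*(T)$ is finitely generated
and projective. By~\eqref{eq:kunneth} the same holds for every $R_*(L_n)$.
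Hence each $C_s$ is finitely generated and projective over~$\Gamma$, by
\eqref{eq:grL} and Lemma~\ref{lem:untwist}. Since the structure maps of~$L$
are non-equivariantly null, $C$ is obtained by splicing the short exact
sequences
\[
0 \longto R_*(L_s) \longto C_s \longto R_{*-1}(L_{s-1}) \longto 0 \,,
\]
and these split over~$k$. Thus $C$ is contractible over~$k$, and its
$0$-cycles are $R_*(L_0) = ku$.

The pairing $\phi$ of $E^1$-pages is $\Gamma$-linear because $\mu$ is
equivariant. It is a chain map by Proposition~\ref{prop:leibniz}. It satisfies
$\phi(u \otimes u) = u$ because $\mu$ restricts to the unit equivalence on
$L_0 \wedge L_0$.
\end{proof}

\begin{theorem} \label{thm:E2}
There are natural isomorphisms
\[
\hat E^1(X) \cong (C \otimes \pi_*(X))^\Gamma
\qquad\text{and}\qquad
\hat E^2_{s,*}(X) \cong \hatExt^{-s}_\Gamma(k, \pi_*(X)) \,.
\]
The pairing of $E^2$-pages induced by $X \wedge_R Y \to Z$ is the cup product
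associated to $\pi_*(X) \otimes \pi_*(Y) \to \pi_*(Z)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:kunneth}, the $E^1$-page of the underlying sequence of
$L \wedge c(X)$ is the complex $C \otimes \pi_*(X)$. Restriction maps
$X^{tG}_\star$ to this underlying sequence. Since each $\gr_s L$ is induced,
Lemma~\ref{lem:restriction} shows that it identifies $\hat E^1(X)$ with the
subcomplex of $\Gamma$-invariants. Proposition~\ref{prop:ext} now gives the
$E^2$-page.

Restriction is compatible with pairings, and on underlying $E^1$-pages the
pairing~\eqref{eq:pairing} is given by
\[
(b \otimes x) \cdot (b' \otimes y)
= (-1)^{\|x\| \|b'\|} \phi(b \otimes b') \otimes xy \,.
\]
The pairing of $E^2$-pages is therefore induced by the normalised map~$\phi$.
It is the cup product by Proposition~\ref{prop:cup}.
\end{proof}

If $X$ is an $R$-algebra, then $\hat E^2(X)$ is associative and unital, and it
is graded commutative if $\pi_*(X)$ is. The unit $u \otimes 1$ is an infinite
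cycle, since it comes from $\pi_0(X^{tG}_0)$. All later pages inherit these
properties.

\subsection{Convergence}

We drop the hypothesis on $R[G]_*$. The spectral sequence of a sequence~$Y$ is
\emph{conditionally convergent} if $\lim_s \pi_*(Y_s)$ and
$\lim^1_s \pi_*(Y_s)$ vanish or, equivalently, if $\holim_s Y_s \simeq 0$. It
is \emph{strongly convergent} if the filtration $(F_s)_s$ is complete and
Hausdorff and $\beta$ is an isomorphism. Boardman~\cite{Boa99} defines
$RE^\infty = \lim^1_r Z^r$ and a further group~$W$, and proves the following.
\begin{itemize}
\item[(B1)] A conditionally convergent spectral sequence is strongly
convergent if and only if $RE^\infty = 0$ and $W = 0$
\cite[Thm.~8.10]{Boa99}.
\item[(B2)] Suppose that for each total degree there is a number~$N$ such
that, on classes of that total degree, every differential from a filtration
$\ge N$ to a filtration $\le -N$ is zero. Then $W = 0$
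\cite[Lem.~8.1]{Boa99}.
\end{itemize}

\begin{theorem} \label{thm:conv}
The $G$-Tate spectral sequence is conditionally convergent. It is strongly
convergent if and only if $RE^\infty = 0$ and $W = 0$. The condition $W = 0$
holds when the hypothesis of \textup{(B2)} does, and this is the case if the
underlying spectrum of~$X$ is bounded below.
\end{theorem}

\begin{proof}
By duality,
\[
\holim_n \, L_{-n} \wedge c(X) \simeq \holim_n F(L_n, c(X))
\simeq F(\wEG \wedge EG_+, X) \simeq 0 \,,
\]
since $\wEG \wedge EG_+$ is equivariantly contractible. Fixed points preserve
limits, so the spectral sequence is conditionally convergent and (B1) applies.

Suppose that $\pi_t(X) = 0$ for $t < b$. For $s \ge 1$, we get from
\eqref{eq:grL}, (G1) and~(G2) that
\[
\hat E^1_{s,t}(X) \cong \pi_{s+t-d-1}\bigl(T^{\wedge (s-1)} \wedge X\bigr) \,.
\]
The underlying spectrum of~$T$ is $1$-connective, so this group vanishes for
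$t < b + d$. In each total degree the $E^1$-page is therefore zero in all
sufficiently high filtrations, and (B2) applies.
\end{proof}

\subsection{Summary}

Theorems~\ref{thm:mult}, \ref{thm:E2} and~\ref{thm:conv}, with the observation
following Theorem~\ref{thm:E2}, prove Theorem~\ref{thm:main}. We end with two
remarks that are not needed for the proof.

\begin{remark}
For $n \ge 1$ we could replace $T^{\wedge n}$ by the mapping cone of
$F_{n-1} EG_+ \to S^0$, where $F_\star EG$ is the skeletal filtration of the
bar construction. The structure maps are again non-equivariantly null, by the
extra degeneracy, and the subquotients are
$\Sigma^n G^{\wedge (n-1)} \wedge G_+$. The same arguments then apply. With
this choice $L \wedge c(X)$ is the sequence called $GM''_\star(X)$ in
\cite[\S6.5]{HR24}, whose spectral sequence is shown there to agree with that
of the Hesselholt--Madsen filtration from the $E^2$-page on.
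\end{remark}

\begin{remark}
For the circle group~$\bT$ we have $T = S^{\bC}$ and $L_n = S^{n\bC}$ for all
$n \in \bZ$, and the whole of Theorem~\ref{thm:main} applies with $R = \bS$.
In this case the filtration admits an $\mathbb{E}_2$-structure but no
$\mathbb{E}_3$-structure~\cite{AP26}. For general~$G$ we make no claim that
$\mu$ is unique, associative or commutative. A single map suffices, because
under the projectivity hypothesis Lemma~\ref{lem:unique} supplies these
properties from the $E^2$-page on.
\end{remark}

\end{document}
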